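\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cdd}{cdd}
\DeclareMathOperator{\bd}{bd}
\newcommand\HH{{\cal H}}

\begin{document}

\title{Closure property of contraction-deletion-depth of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bria\'nski, Kr\'al' and Lamaison characterized the restrictions of matroids with small contraction-depth.
We extend their result to the setting where elements may be deleted as well as contracted:
every matroid with branch-depth $k$, representable or not,
is a minor of a matroid with contraction-deletion-depth $O(k^2\log k)$.
This proves a conjecture of Bria\'nski, Kr\'al' and Pek\'arkov\'a.
We also show that the order $k^2\log k$ is best possible,
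although $O(k^2)$ suffices for representable matroids.
\end{abstract}

\section{Introduction}

The tree-depth of a graph can be defined by a shallow decomposition or by a recursive removal of vertices.
For matroids, the two approaches lead to different parameters.
Decompositions give contraction$^*$-depth~\cite{KKLM} and branch-depth~\cite{DKO}, which are minor-monotone.
Recursive removal of elements gives contraction-depth $\cd$ and contraction-deletion-depth $\cdd$~\cite{DKO}, which are not.
Bria\'nski, Kr\'al' and Lamaison~\cite{BKL} reconciled the two approaches when only contractions are allowed.
They proved that, apart from trivial exceptions, the contraction$^*$-depth of a matroid $M$ equals $\min\cd(N)-1$,
where $N$ ranges over the matroids that contain $M$ as a restriction.

Once deletions are allowed too, restrictions have to be replaced with minors.
Bria\'nski, Kr\'al' and Pek\'arkov\'a~\cite{BKP} proved that a \emph{representable} matroid with branch-depth $k$
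is a minor of a matroid with contraction-deletion-depth at most $2k(4^k-1)+1$,
and they conjectured that representability is not needed.
More recently, Balab\'an, Hlin\v en\'y, Jedelsk\'y and Pek\'arkov\'a~\cite{BHJP} studied c$^*$d$^*$-depth,
the variant of $\cdd$ in which one step is an arbitrary elementary quotient or lift.
It relates to $\cdd$ as contraction$^*$-depth relates to $\cd$.
By a result of Bria\'nski, Hlin\v en\'y, Kr\'al' and Pek\'arkov\'a, which we know from its account in~\cite{BHJP},
every matroid with branch-depth $k$ has c$^*$d$^*$-depth $O(k^2)$.
This does not settle the conjecture, since it provides no single matroid in which all the quotients and lifts take place.

We prove the conjecture and determine the optimal bound up to a constant factor.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(i)] Every matroid with branch-depth at most $k$, $k\ge 1$, is a minor of a matroid $N$ with
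\[\cdd(N)\le 2k^2\left(\lceil\log_2k\rceil+2\right)+1.\]
\item[(ii)] There is $c>0$ such that, for every sufficiently large $k$, some matroid $M$ with branch-depth at most $k$
has the property that $\cdd(N)\ge ck^2\log_2 k$ for every matroid $N$ containing $M$ as a minor.
\end{enumerate}
\end{theorem}

Branch-depth is minor-monotone and is at most the contraction-deletion-depth~\cite{DKO}.
So, by~(i), \emph{a class of matroids has bounded branch-depth if and only if
it lies in the minor closure of a class with bounded contraction-deletion-depth}.
The equality of~\cite{BKL} suggests that the minimum of $\cdd(N)$ over all $N$ containing $M$ as a minor
might equal the c$^*$d$^*$-depth of $M$.
By~(ii) and the quadratic bound quoted above, \emph{this fails, even up to a constant factor}.

Sections~\ref{sec:prelim} and~\ref{sec:aux} contain definitions and auxiliary results.
In Section~\ref{sec:upper} we prove~(i).
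Given a tree of separations, we construct a matroid in which each separation can be cut
by contracting new elements or by deleting new elements, as prescribed in advance.
If only contractions are prescribed, the construction yields the extension required for the theorem of~\cite{BKL};
see Theorem~\ref{thm:old}.
Adding elements to the guts of one separation goes back to Geelen, Gerards and Whittle~\cite{GGW},
and Oxley~\cite{OxlExt} considered extensions along a tree of $3$-separations.
In Section~\ref{sec:lower} we prove~(ii).
The example amplifies the familiar defect of the V\'amos matroid, in which two coplanar lines cannot be made to meet.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $z^+=\max\{z,0\}$, and $\mathbf 1_{\mathcal A}$ is the indicator of a statement $\mathcal A$.

\subsection{Matroids and polymatroids}

All matroids are finite, and we follow the terminology of~\cite{Oxl}.
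For a matroid $M$ on $E$, let $\lambda_M(X)=\rank(X)+\rank(E\setminus X)-\rank(E)$.
The set $X$ is a \emph{separator} if $\lambda_M(X)=0$, i.e., if it is a union of components.
If $M'$ is a minor of $M$, then $\lambda_{M'}(X\cap E(M'))\le\lambda_M(X)$.

For set functions $\varphi$ and $\varphi'$ with the same domain,
we write $\varphi\succeq\varphi'$ if $\varphi-\varphi'$ is non-decreasing,
and we put $\|\varphi\|=\max\varphi-\min\varphi$.
For matroids on the same ground set, $L\succeq Q$ means that $\rank_L\succeq\rank_Q$, i.e., that $Q$ is a quotient of $L$.
This relation is preserved when the same sets are contracted and deleted in both matroids.

A \emph{polymatroid} on $V$ is an integer-valued, non-decreasing and submodular function $g$ on the subsets of $V$ with $g(\emptyset)=0$.
Let $G_v$, $v\in V$, be disjoint sets with $|G_v|\ge g(\{v\})$, and let $G_W=\bigcup_{v\in W}G_v$.
By a classical construction (see~\cite{Hel} and~\cite[Section 11.1]{Oxl}),
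\begin{equation}
\rank(X)=\min_{W\subseteq V}\bigl(g(W)+|X\setminus G_W|\bigr)\label{eq:exp}
\end{equation}
is the rank function of a matroid on $G_V$, and $\rank(G_W)=g(W)$ for all $W$.
We call this matroid an \emph{expansion} of $g$.

\subsection{Depth parameters}

The \emph{contraction-deletion-depth} $\cdd(M)$ is defined recursively.
\begin{itemize}
\item If $M$ has one element, then $\cdd(M)=1$.
\item If $M$ is disconnected, then $\cdd(M)$ is the maximum of $\cdd$ over its components.
\item Otherwise, $\cdd(M)=1+\min_{e}\min\{\cdd(M/e),\cdd(M\setminus e)\}$.
\end{itemize}
The \emph{contraction-depth} $\cd(M)$ is defined in the same way with contractions only.
Both are zero for the empty matroid.
Note that $\cdd(M)\le|C|+|D|+\cdd(M/C\setminus D)$ and $\cd(M)\le |C|+\cd(M/C)$.

The \emph{depth} of a rooted tree $T$ is the largest number of edges on a path starting at the root,
and $T[v]$ is the subtree formed by $v$ and its descendants.
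When the elements of $M$ are mapped to the leaves of $T$, we write $E_v$ for the set of those mapped into $T[v]$.

The \emph{branch-depth} $\bd(M)$ is the least $k$ for which there is a rooted tree of depth at most $k$,
whose leaves are the elements of $M$, such that $\lambda_M\left(\bigcup_{w\in S}E_w\right)\le k$
whenever $S$ is a set of children of one vertex.
This is the definition from~\cite{DKO} with the tree rooted at its center.

A \emph{contraction$^*$-decomposition} of $M$ is a rooted tree with $\rank(M)$ edges and a map $f$ from $E(M)$ to its leaves such that,
for every $X\subseteq E(M)$, the paths from $f(X)$ to the root together have at least $\rank(X)$ edges.
The \emph{contraction$^*$-depth} of $M$ is the least depth of such a tree.

\section{Auxiliary results}
\label{sec:aux}

The first lemma plays the role that the main linear-algebraic lemma plays in~\cite{BKP}.

\begin{lemma}
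\label{lm:peel}
Let the ground set of a matroid $M$ be partitioned so that $\lambda_M(U)\le k$ for every union $U$ of parts.
Then we can remove at most $2k$ parts, one at a time and each by contraction or by deletion,
so that all remaining parts become separators.
Moreover, the values of $\lambda$ on the removed parts, each taken at the time of removal, sum to at most $2k$.
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random union of parts and put $\Phi(M)=\mathbb E\,\lambda_M(U)=2\,\mathbb E\rank(U)-\rank(E)$.
Let $X$ be a part and $U'$ a uniformly random union of the other parts. Then
\begin{align*}
\Phi(M\setminus X)&=2\,\mathbb E\rank(U')-\rank(E\setminus X),\\
\Phi(M/X)&=2\,\mathbb E\rank(U'\cup X)-\rank(X)-\rank(E),
\end{align*}
and the sum of these is $2\Phi(M)-\lambda_M(X)$.
Hence any part $X$ that is not a separator can be removed so that $\Phi$ drops by at least $\lambda_M(X)/2\ge1/2$.
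We repeat this as long as possible. The lemma follows since $0\le\Phi\le k$ throughout.
\end{proof}

We next record what the lower bound needs to know about contraction-deletion-depth.
A \emph{hierarchy} on a set $E$ is a family of non-empty sets obtained from $E$
by recursively partitioning each member with at least two elements into two \emph{children}.
A \emph{splitting system} of a matroid $M$ on $E$ consists of a hierarchy $\HH$ on $E$ and the following matroids on $E$:
\begin{itemize}
\item for each $P\in\HH$ with $|P|\ge2$, a matroid $K_P$ in which both children of $P$ are separators;
\item for each $e\in E$, matroids $L_e$ and $Q_e$ such that $L_e\succeq M\succeq Q_e$, and $L_e\succeq K_P\succeq Q_e$ whenever $e\in P$.
\end{itemize}
The function $\Delta_e=\rank_{L_e}-\rank_{Q_e}$ is non-decreasing, and the \emph{cost} of $e$ is $\Delta_e(E)$.
We always regard a minor $M'=M/C\setminus D$ as coming with specified sets $C$ and $D$.
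The \emph{cost of $e$ on $M'$} is
\[\rank(L_e/C\setminus D)-\rank(Q_e/C\setminus D)=\Delta_e(E\setminus D)-\Delta_e(C),\]
where $e$ need not belong to $M'$.
Costs do not increase when passing to a further minor,
and the cost on $M'$ is the sum of the costs on $M'|S$ and $M'/S$ for every $S\subseteq E(M')$.
Intersecting the members of $\HH$ with $E(M')$, and taking the corresponding minors of all the matroids,
gives an \emph{induced} splitting system of $M'$.
(If several members have the same intersection with $E(M')$, the smallest is used.)

\begin{lemma}
\label{lm:system}
If $M$ is a non-empty minor of $N$, then $M$ has a splitting system with all costs less than $\cdd(N)$.
\end{lemma}

\begin{proof}
We may assume that $M=N$.
For disjoint sets $C$ and $D$, let $N[C,D]$ be $N/C\setminus D$ with the elements of $C$ put back as loops and those of $D$ as coloops.
Adding an element to $C$, or removing one from $D$, yields a quotient whose rank is smaller by at most one.

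An optimal run of the recursion for $\cdd(N)$ defines a hierarchy.
A disconnected matroid is split into two separators, and a connected one is split into the removed element and the rest.
Let $C_P$ and $D_P$ be the sets of elements contracted and deleted at the members containing $P$, including $P$ itself.
Put $K_P=N[C_P,D_P]$, $L_e=N[\emptyset,D_{\{e\}}]$ and $Q_e=N[C_{\{e\}},\emptyset]$.
This is a splitting system, and the cost of $e$ is at most $|C_{\{e\}}|+|D_{\{e\}}|<\cdd(N)$.
\end{proof}

\begin{lemma}
\label{lm:lambda}
If $P'$ is a child of $P\in\HH$ and $e\in P$, then the cost of $e$ on a minor $M'$ is at least $\lambda_{M'}(P'\cap E(M'))$.
\end{lemma}

\begin{proof}
Let $L$, $K$ and $Q$ be the minors of $L_e$, $K_P$ and $Q_e$ corresponding to $M'$.
Let $X=P'\cap E(M')$ and $X'=E(M')\setminus X$.
We have $\rank_{M'}(X)-\rank_Q(X)\le\rank(M')-\rank(Q)$. As $X$ is a separator of $K$, we also have
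\[\rank_Q(X)\le\rank(K)-\rank_K(X')\le\rank(L)-\rank_L(X')\le\rank(L)-\rank_{M'}(X').\]
Adding the two inequalities gives $\lambda_{M'}(X)\le\rank(L)-\rank(Q)$.
\end{proof}

\section{Upper bound}
\label{sec:upper}

\subsection{Labelled trees}

Fix a matroid $M$ on $E$, a rooted tree $T$ and a map $f$ from $E$ to the leaves of $T$.
Suppose that each edge of $T$ is labelled as a \emph{c-edge} or a \emph{d-edge}.
For an edge $a$ with bottom vertex $v$, put $E_a=E_v$ and $\lambda_a=\lambda_M(E_a)$.

Let $W\subseteq E\cup E(T)$.
The \emph{cut} edges are the c-edges in $W$ and the d-edges not in $W$,
and the \emph{regions} are the components of $T$ after the cut edges are removed.
An element $e\in E$ is \emph{seen} from a vertex $v$ if
\begin{itemize}
\item the first cut edge on the path from $v$ to $f(e)$ is a c-edge, or
\item this path has no cut edge and $e\in W$.
\end{itemize}
All vertices of a region $R$ see the same set, which we denote by $W_R$. Define
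\begin{equation}
g(W)=\sum_{R}\rank_M(W_R)-\sum_{\text{c-edges }a\in W}\rank(M)+\sum_{\text{d-edges }a\in W}\lambda_a.\label{eq:g}
\end{equation}

\subsection{Analysis}

\begin{lemma}
\label{lm:poly}
The function $g$ is a polymatroid, $g(\{e\})\le1$ for $e\in E$, and $g(\{a\})\le\lambda_a$ for $a\in E(T)$.
\end{lemma}

\begin{proof}
Nothing is seen when $W=\emptyset$, so $g(\emptyset)=0$.
The set seen from a fixed vertex grows with $W$.
Indeed, adding an element of $E$ or cutting a c-edge hides nothing,
and uncutting a d-edge affects only elements that were not seen.

Adding $e\in E$ to $W$ increases $g$ by $\rank(S\cup\{e\})-\rank(S)$, where $S$ is the set seen from $f(e)$.
Next consider an edge $a\notin W$.
Let $S$ be the set seen from its ends when $a$ is uncut, and let $A=E_a$ and $B=E\setminus E_a$.
Cutting $a$ replaces one region with two and does not affect what the other regions see.
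The new regions see $S\cup A$ and $S\cup B$ if $a$ is a c-edge, and $S\cap A$ and $S\cap B$ if it is a d-edge.
So adding $a$ to $W$ increases $g$ by
\begin{align*}
&\rank(S\cup A)+\rank(S\cup B)-\rank(S)-\rank(M)&&\text{for a c-edge,}\\
&\lambda_a+\rank(S)-\rank(S\cap A)-\rank(S\cap B)&&\text{for a d-edge.}
\end{align*}
By submodularity, neither expression increases when an element of $A$ or of $B$ is added to $S$.
Both equal $\lambda_a$ for $S=\emptyset$ and zero for $S=E$.
Hence every increment of $g$ is non-negative, obeys the stated bound, and is non-increasing in $W$.
\end{proof}

Let $N$ be the expansion of $g$ with $G_e=\{e\}$ for $e\in E$ and $|G_a|=\lambda_a$ for $a\in E(T)$.
If $W$ contains all d-edges and no c-edge, then there is one region and it sees $W\cap E$.
Thus \emph{$M$ is a minor of $N$}, obtained by contracting $G_a$ for all d-edges and deleting $G_a$ for all c-edges.

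To \emph{process} an edge $a$ means to do the opposite: contract $G_a$ if $a$ is a c-edge, and delete $G_a$ if $a$ is a d-edge.
For a vertex $v$, let $H_v$ be the union of $E_v$ and the sets $G_a$ with $a\in E(T[v])$.
Let $N_v$ be obtained from $N$ by processing the edge above $v$ and restricting to $H_v$.
Let $M_v$ be $M/(E\setminus E_v)$ if this edge is a c-edge, and $M|E_v$ if it is a d-edge.
For the root $v$, put $N_v=N$ and $M_v=M$.

\begin{lemma}
\label{lm:sep}
\begin{enumerate}
\item[(a)] After the edge above a vertex $w$ is processed, $H_w$ is a separator.
In particular, $N_w$ remains a direct summand whatever else is contracted or deleted outside $H_w$.
\item[(b)] Let $S$ be a set of edges from a vertex $v$ to its children.
Let $M'$ arise from $M_v$ by contracting $E_a$ for the c-edges $a\in S$ and deleting $E_a$ for the d-edges $a\in S$.
If $a\notin S$ joins $v$ to a child $w$ and $E_w$ is a separator of $M'$,
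then $G_a\cup H_w$ is a separator after $S$ is processed in $N_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
After some edges are processed, the ranks of the sets $G_W$ are given, up to an additive constant,
by~\eqref{eq:g} with these edges cut.
It is therefore enough to write~\eqref{eq:g} as a sum of two functions,
each depending on one side of the claimed separation only.

In (a), the regions in $T[w]$ and the sets that they see depend only on the part of $W$ in $E_w\cup E(T[w])$.
The other regions and their sets depend only on the rest of $W$.
In (b), each region not containing $v$ likewise depends on one side only.
The region containing $v$ sees a set $C\cup X\cup X'$,
where $C$ is the set contracted in $M$ to obtain $M'$, $X\subseteq E_w$ and $X'\subseteq E(M')\setminus E_w$.
Here $X$ depends only on the part of $W$ in $\{a\}\cup E_w\cup E(T[w])$, and $X'$ depends only on the rest.
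The rank of this set is $\rank_M(C)+\rank_{M'}(X)+\rank_{M'}(X')$, as required.
\end{proof}

\subsection{Depth of the constructed matroid}

We first show that trees with c-edges only give the main direction of the theorem of~\cite{BKL}.

\begin{theorem}[Bria\'nski, Kr\'al' and Lamaison~\cite{BKL}]
\label{thm:old}
A matroid $M$ with contraction$^*$-depth $d$ is a restriction of a matroid with contraction-depth at most $d+1$.
\end{theorem}

\begin{proof}
Take an optimal contraction$^*$-decomposition $(T,f)$ and make all edges c-edges, so that $M$ is a restriction of $N$.
The increment of an edge is zero when all of $E$ is seen, so $N_v$ has rank $\rho_v=\rank(M)-\rank(E\setminus E_v)$.
Let $t_v$ be the number of edges of $T[v]$ and $d_v$ its depth.
The definition of the decomposition, applied to $E\setminus E_w$, gives $\rho_w\ge t_w+1$ for each non-root vertex $w$.

We show by induction that $\cd(N_v)\le\rho_v-t_v+d_v+1$; at the root, this is the theorem.
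If $v$ is a leaf, contract a basis.
Otherwise, contract a basis of the union of the sets $G_a$ over the edges from $v$ to its children.
By Lemma~\ref{lm:sep}(a), the result is the direct sum of loops and the matroids $N_w$ for the children $w$.
So $\rho_v-\sum_w\rho_w$ elements were contracted.
For each child $w$, this number is at most $(\rho_v-t_v)-(\rho_w-t_w)+1$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $T_0$ be a rooted tree witnessing that $\bd(M)\le k$.
We build a labelled tree $T$ containing all vertices of $T_0$, starting at the root.
Suppose that a non-leaf vertex $v$ of $T_0$ has been placed in $T$, so that $M_v$ is defined.
Apply Lemma~\ref{lm:peel} to $M_v$ and the parts $E_w$, where $w$ is a child of $v$ in $T_0$.
Let $I$ and $J$ be the sets of children whose parts are contracted and deleted, respectively.
If $I\neq\emptyset$, join $v$ by a c-edge to the root of a binary tree with depth at most $\lceil\log_22k\rceil$ and leaf set $I$.
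If $J\neq\emptyset$, attach such a tree with leaf set $J$ by a d-edge.
Join the remaining children directly to $v$. All edges whose labels were not specified are c-edges.
Every set $E_a$ is a union of parts belonging to children of one vertex of $T_0$, so $|G_a|\le k$.

In $N_v$, process the at most two edges attaching the binary trees.
By Lemma~\ref{lm:sep}, we obtain a direct sum with one summand for each binary tree and one for each remaining child.
In the summand of a remaining child $w$, processing the edge $vw$ leaves $N_w$.
In the summand of a binary tree, we process the two edges below its root and recurse using Lemma~\ref{lm:sep}(a).
Hence
\[\cdd(N_v)\le 2k+2k\lceil\log_22k\rceil+\max_w\cdd(N_w),\]
where $w$ ranges over the children of $v$ in $T_0$.
The bound follows, since $T_0$ has depth at most $k$ and $N_w$ has a single element when $w$ is a leaf.
\end{proof}

\section{Lower bound}
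\label{sec:lower}

We first describe the idea informally.
We construct a polymatroid with $n$ blocks in which every union of blocks has connectivity $O(n^2)$.
Each block $j$ is linked to each other block $i$: it controls one unit of rank there.
When the two blocks are separated, this unit must be either lost or kept, because ranks are integers.
Along a suitable branch of any hierarchy, there are $\Omega(\log n)$ blocks among which the same choice is always made,
and each of them except the first turns out to cost $\Omega(n^2)$.

\subsection{The polymatroid}

Fix an integer $m\ge2$ and put $n=2^{13m}$.
Let $V$ be the disjoint union of \emph{blocks} $V_1,\dots,V_n$, and write $V_S=\bigcup_{i\in S}V_i$.
Each $V_i$ consists of five \emph{groups} $A_i$, $C_i$, $D_i$, $Y_i$ and $U_i$, of sizes $2n^4+n$, $n^2$, $n^2$, $2$ and $1$.
All the following quantities are functions of a set $X\subseteq V$:
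\[x_i=|X\cap A_i|-n^4,\quad c_i=|X\cap C_i|,\quad d_i=|D_i\setminus X|,\quad y_i=\mathbf 1_{X\cap Y_i\ne\emptyset},\quad u_i=|X\cap U_i|.\]
For $i,l\in[n]$, let $\pi_{i,l}=1$ if $c_i>0$, or if $d_i=0$ and $x_i\ge l$; otherwise, let $\pi_{i,l}=0$.
Let $\varepsilon_{i,l}=u_l$ for $l\ne i$, and $\varepsilon_{i,i}=\prod_{j\ne i}y_j$. Further, let
\[
\psi_i=\begin{cases}
-x_i^2&\text{if }c_i=0,\ d_i=0,\\
n-1&\text{if }c_i>0,\ d_i=0,\\
n^2-2nx_i-1&\text{if }c_i=0,\ d_i>0,\\
n^6&\text{if }c_i>0,\ d_i>0,
\end{cases}
\qquad
\begin{aligned}
v_i&=\begin{cases}2n^2&\text{if }u_iy_i=1,\\(c_i-1)^+&\text{otherwise,}\end{cases}\\
v'_i&=\begin{cases}2n^2&\text{if }u_i=0,\\(d_i-1)^+&\text{otherwise.}\end{cases}
\end{aligned}
\]
Put $\Gamma=\left(\sum_iv_i-2n^2(n-1)\right)^+$ and $\Gamma'=\left(\sum_iv'_i-2n^2(n-1)\right)^+$.
Both are at most $2n^2$, and they have the following properties.
\begin{itemize}
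\item[($*$)] If $u_jy_j=0$ for two indices $j$, then $\Gamma=0$; if $u_jy_j=1$ for all $j\ne i$, then $\Gamma=v_i$.
If $u_j=1$ for two indices $j$, then $\Gamma'=0$; if $u_j=0$ for all $j\neq i$, then $\Gamma'=v'_i$.
\end{itemize}
Define
\[F_0=\sum_i\Bigl(\psi_i+ny_i+u_iy_i\bigl(2n^2+\mathbf 1_{c_i>0}\bigr)+(1-u_i)\mathbf 1_{d_i>0}\Bigr)
-\sum_{i,l}\varepsilon_{i,l}\pi_{i,l}-\Gamma-\Gamma',\]
and note that $|F_0|\le n^{10}$.
Finally, let $p_i$ be the number of pairs of elements of $X\cap V_i$ that lie in different groups, and set
\[\theta_i=n^{16}|X\cap V_i|-n^{11}p_i,\qquad F=F_0-F_0(\emptyset)+\sum_i\theta_i.\]
The function $\theta_i$ is affine in the size of the intersection of $X$ with any one group.

\begin{lemma}
\label{lm:F}
The function $F$ is a polymatroid with the following properties.
\begin{enumerate}
\item[(a)] $F(V_i)\le n^{21}$, and $F(V_S)+F(V\setminus V_S)-F(V)\le10n^2$ for all $S\subseteq[n]$.
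\item[(b)] If $Y_i=\{e,e'\}$ and $R\cap V_i=\emptyset$, then $F(R\cup\{e\})+F(R\cup\{e'\})\le F(R)+F(R\cup Y_i)+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|V_i|\le3n^4$, every increment of $F$ is at least $n^{16}-3n^{15}-2n^{10}>0$, and $F(V_i)\le n^{21}$.
The only terms involving more than one block are those of $\sum\varepsilon_{i,l}\pi_{i,l}+\Gamma+\Gamma'$,
and this sum lies between $0$ and $5n^2$. This gives (a).

We check that $F(X\cup\{e\})+F(X\cup\{e'\})\ge F(X)+F(X\cup\{e,e'\})$ for distinct $e,e'\notin X$.
Suppose first that $e$ and $e'$ lie in different blocks.
Each $\varepsilon_{i,l}\pi_{i,l}$ is a product of non-negative non-decreasing functions of distinct blocks.
Each of $\Gamma$ and $\Gamma'$ is a convex function of a sum of functions of single blocks,
which are all non-decreasing for $\Gamma$ and all non-increasing for $\Gamma'$.
So all the subtracted terms satisfy the reverse inequality, as needed.
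If $e$ and $e'$ lie in different groups of $V_i$, then $\theta_i$ contributes $n^{11}\ge4n^{10}$ in our favor.

It remains to show that $F_0$ is concave in the size of the intersection with each group of $V_i$ when the rest of $X$ is fixed.
Let $\Lambda=\{l:\varepsilon_{i,l}=1\}$, which does not depend on $X\cap V_i$.

\emph{The group $A_i$.}
The function $F_0$ is affine in $x_i$ unless $c_i=d_i=0$.
In that case, it equals $-x_i^2-|\{l\in\Lambda:l\le x_i\}|$ plus a constant, and its second differences are at most $-1$.

\emph{The group $C_i$.}
By ($*$), $\Gamma$ is either constant in $c_i$ or equal to $(c_i-1)^+$.
The other terms depend only on whether $c_i>0$.
So it suffices that the change of $F_0$ from $c_i=0$ to $c_i=1$ is non-negative, or that it is $-1$ and $\Gamma=(c_i-1)^+$.
If $d_i>0$, the change is positive because of the value $n^6$. If $d_i=0$, it equals
\[n-1+x_i^2-|\{l\in\Lambda:l>x_i\}|+u_iy_i.\]
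If this is negative, then it is $-1$, $u_iy_i=0$ and $\Lambda=[n]$.
Then $u_jy_j=1$ for all $j\ne i$, and so $\Gamma=(c_i-1)^+$.

\emph{The group $D_i$.}
We argue in the same way with $\Gamma'$.
The change from $d_i=0$ to $d_i=1$ is positive if $c_i>0$. If $c_i=0$, it equals
\[(x_i-n)^2-1+|\{l\in\Lambda:l\le x_i\}|+(1-u_i).\]
If this is negative, then it is $-1$, $x_i=n$, $u_i=1$ and $\Lambda=\emptyset$.
Then $u_j=0$ for all $j\ne i$, and so $\Gamma'=(d_i-1)^+$.

\emph{The group $Y_i$.}
Here $F_0$ depends only on $y_i$, so we need its change from $y_i=0$ to $y_i=1$ to be non-negative.
The first sum grows by at least $n+2n^2u_i$, and the subtracted terms grow by at most $n-1+2n^2u_i$.
If $u_i=0$, the change is at most $n$, which gives (b).
\end{proof}

\subsection{Analysis}

A subset of $V_i$ is \emph{neutral} if it has $u_i=1$ and $y_i=0$.
On neutral sets, put $\beta=\psi_i+\theta_i$ and $\beta'=\beta-\sum_l\pi_{i,l}$.
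Suppose that $R\subseteq V\setminus V_i$ has $u_j=0$ for some $j\ne i$ and $u_j=1$ for some other $j\ne i$.
By ($*$), all neutral sets $Z\subseteq V_i$ then satisfy
\begin{equation}
F(Z\cup R)=\beta(Z)-\sum_l\varepsilon_{i,l}(R)\,\pi_{i,l}(Z)+\text{a term independent of $Z$}.\label{eq:neutral}
\end{equation}
A \emph{ladder} of $V_i$ is a chain $\omega=(Z_0\subset\dots\subset Z_n)$ of neutral sets in which $Z_l$ has $x_i=l$ and $c_i=d_i=0$.
The number $\beta_l=\beta(Z_l)-\beta(Z_{l-1})$ does not depend on the ladder, and $\beta'(Z_l)-\beta'(Z_{l-1})=\beta_l-1$.
A set of ladders of $V_i$ is \emph{dense} if it contains at least a $1/n$ fraction of them.

The next lemma is the amplification step.

\begin{lemma}
\label{lm:amp}
Let $\varphi$ be an integer-valued submodular function on the neutral subsets of $V_i$, and let $\Omega$ be a dense set of ladders.
\begin{enumerate}
\item[(a)] If $\beta\succeq\varphi$, and $\varphi(Z_l)-\varphi(Z_{l-1})\le\beta_l-1$ for all ladders in $\Omega$ and all $l\in[n]$,
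then $\|\beta-\varphi\|\ge n^2$.
\item[(b)] If $\varphi\succeq\beta'$, and $\varphi(Z_l)-\varphi(Z_{l-1})\ge\beta_l$ for all ladders in $\Omega$ and all $l\in[n]$,
then $\|\varphi-\beta'\|\ge n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta=\beta-\varphi$.
Choose $Z$ such that at least a $1/n$ fraction of the ladders with $Z_0=Z$ lie in $\Omega$.
Then $\delta(Z\cup S)\ge\delta(Z)+n$ for at least a $1/n$ fraction of the $n$-element sets $S\subseteq A_i\setminus Z$.
A random partition of $A_i\setminus Z$ into $n^3+1$ sets of size $n$ shows that
there are $n^2$ pairwise disjoint such sets $S_1,\dots,S_{n^2}$.

Suppose that $\delta(Z\cup\{e\})\ge\delta(Z)+n$ for every $e\in C_i$.
The function $\delta-(n-1)\mathbf 1_{c_i>0}$ is supermodular on the sets between $Z$ and $Z\cup C_i$,
and it grows by at least one when any $e\in C_i$ is added to $Z$.
Hence $\delta(Z\cup C_i)\ge\delta(Z)+n^2$.

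Otherwise, some $Z'=Z\cup\{e\}$ with $e\in C_i$ has $\delta(Z')\le\delta(Z)+n-1$.
Then $\delta(Z'\cup S_t)\ge\delta(Z\cup S_t)\ge\delta(Z')+1$ for all $t$.
On the sets between $Z'$ and $Z'\cup A_i$, the function $\beta$ is modular, and so $\delta$ is supermodular.
Adding all the sets $S_t$ to $Z'$ therefore increases $\delta$ by at least $n^2$.

(b) We use the same argument with elements removed instead of added.
The function $\delta=\beta'-\varphi$ does not decrease when elements are removed,
and $\delta(Z_0)\ge\delta(Z_n)+n$ for the ladders in $\Omega$.
We take $Z$ to be a suitable top set $Z_n$, choose the sets $S_t$ in $Z\cap A_i$, which has $n^4+n$ elements,
and use $D_i$ in place of $C_i$.
The two facts needed about $\beta'$ hold:
for $x_i=n$ and $c_i=0$, the function $\beta'-(n-1)\mathbf 1_{d_i>0}$ is affine in $d_i$;
and for $d_i=1$ and $c_i=0$, the function $\beta'$ is affine in $x_i$.
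\end{proof}

For a function $\varphi$ on the subsets of $V$, a ladder $\omega$ of $V_i$ and $R\subseteq V\setminus V_i$, write
\[\varphi(\omega,l\mid R)=\varphi(Z_l\cup R)-\varphi(Z_{l-1}\cup R).\]
If $\varphi$ is submodular, this is non-increasing in $R$.

\begin{lemma}
\label{lm:seq}
Let $j_1,\dots,j_m\in[n]$ be distinct, and let $\Omega_t$ be a dense set of ladders of $V_{j_t}$ for $t\in[m]$.
Put $R_t=V_{j_1}\cup\dots\cup V_{j_{t-1}}$ and $R'_t=V\setminus(R_t\cup V_{j_t})$.
Let $\varphi$ be an integer-valued submodular function on the subsets of $V$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $F\succeq\varphi$, and $\varphi(\omega,j_s\mid R'_t)\le\beta_{j_s}-1$ for all $s<t$ and $\omega\in\Omega_t$;
\item[(b)] $\varphi\succeq F$, and $\varphi(\omega,j_s\mid R_t)\ge\beta_{j_s}$ for all $s<t$ and $\omega\in\Omega_t$.
\end{enumerate}
Then $\|F-\varphi\|\ge(m-1)n^2/4$.
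\end{lemma}

\begin{proof}
(a) Let $\delta=F-\varphi$. We choose elements $e_t\in Y_{j_t}$ one by one, with $e_1$ arbitrary.
For $t\ge2$, let $i=j_t$ and $R=R'_t\cup\{e_1,\dots,e_{t-1}\}$.
Then \eqref{eq:neutral} applies, and $\varepsilon_{i,l}(R)=1$ for all $l\notin\{j_1,\dots,j_{t-1}\}$, including $l=i$.
Hence $\varphi(\omega,l\mid R)\le\beta_l-1$ for all $\omega\in\Omega_t$ and all $l\in[n]$:
for $l\in\{j_1,\dots,j_{t-1}\}$ by the assumption, and for the other $l$ because $F\succeq\varphi$.
By \eqref{eq:neutral}, Lemma~\ref{lm:amp}(a) applies to $Z\mapsto\varphi(Z\cup R)$.
The sum in \eqref{eq:neutral} lies between $0$ and $n$, so $\delta(R\cup V_i)-\delta(R)\ge n^2-n$.

Let $Y_i=\{e,e'\}$. Lemma~\ref{lm:F}(b), the submodularity of $\varphi$ and the monotonicity of $\delta$ give
\[\delta(R\cup\{e\})+\delta(R\cup\{e'\})\le\delta(R)+\delta(R\cup V_i)+n\le2\delta(R\cup V_i)-n^2+2n.\]
So we can choose $e_t\in Y_i$ with $\delta(R\cup V_i)-\delta(R\cup\{e_t\})\ge n^2/4$.
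The set $R\cup\{e_t\}$ is the set $R\cup V_i$ of the next step, so these $m-1$ differences add up.

(b) For $t\ge2$, let $i=j_t$ and $R=R_t$.
Again \eqref{eq:neutral} applies, and now $\varepsilon_{i,l}(R)=0$ for all $l\notin\{j_1,\dots,j_{t-1}\}$.
Hence $\varphi(\omega,l\mid R)\ge\beta_l$ for all $\omega\in\Omega_t$ and all $l\in[n]$.
By Lemma~\ref{lm:amp}(b) and \eqref{eq:neutral}, the function $\varphi-F$ grows by at least $n^2-n$ from $R_t$ to $R_t\cup V_i$.
We sum this over $t$.
\end{proof}

We find the indices $j_1,\dots,j_m$ by the greedy method from the usual proof of Ramsey's theorem, carried out along a hierarchy.

\begin{lemma}
\label{lm:core}
Let $\HH$ be a hierarchy on a set $I\subseteq[n]$ with $|I|\ge n/(2m)$.
Let $\kappa_P$ for $P\in\HH$, and $\ell_i$ and $q_i$ for $i\in I$, be integer-valued submodular functions on the subsets of $V$,
with $\kappa_I=F$. Suppose that whenever $i\in P$,
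\begin{itemize}
\item $\ell_i\succeq\kappa_P\succeq q_i$, and
\item for $e\in V_i$, the increment $\kappa_P(X\cup\{e\})-\kappa_P(X)$ does not depend on $X\cap V_{I\setminus P}$.
\end{itemize}
Then $\|\ell_i-q_i\|\ge(m-1)n^2/4$ for some $i\in I$.
\end{lemma}

\begin{proof}
Let $P\in\HH$, $i\in P$ and $j\in I\setminus P$.
A ladder $\omega$ of $V_i$ is \emph{high} for $(P,j)$ if there is a set $S\subseteq[n]\setminus\{i\}$ with $|S|\le m$ and
\[\kappa_P\bigl(\omega,j\mid V\setminus(V_i\cup V_S)\bigr)\ge\beta_j,\]
and it is \emph{low} otherwise.
For a high ladder, we fix one such set $S$ and call it the \emph{witness}.
By the second assumption, we can choose the witness disjoint from $I\setminus P$.

We construct members $I=P_0\supseteq P_1\supseteq\dots\supseteq P_{2m}$ of $\HH$,
sets $I=I_0\supseteq\dots\supseteq I_{2m}$ with $I_s\subseteq P_s$ and $|I_s|\ge|I|/12^s$,
and indices $j_s\in I_{s-1}\setminus P_s$, each colored high or low.
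After step $s$, every $i\in I_s$ has a set $\Omega(i)$ containing at least a $4^{-s}$ fraction of the ladders of $V_i$
with the following property.
For all $r\le s$, every $\omega\in\Omega(i)$ is high or low for $(P_r,j_r)$ according to the color of $j_r$,
and if it is high, its witness avoids $j_1,\dots,j_s$.
Initially, $\Omega(i)$ consists of all ladders.
Since $n\ge48m^3\cdot144^m$, we will always have $|I_s|\ge24m^2$.

Suppose that $s<2m$ steps have been made.
Descend from $P_s$, always to the child containing more elements of $I_s$,
until reaching a member $P_{s+1}$ that contains between one third and two thirds of $I_s$.
An index $j$ is \emph{bad} for $i\in I_s\cap P_{s+1}$ if more than half of the ladders in $\Omega(i)$
have $j$ in one of their witnesses for $(P_r,j_r)$, $r\le s$.
The witnesses of one ladder contain at most $2m^2$ indices in total, so at most $4m^2$ indices are bad for $i$.
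As $|I_s\setminus P_{s+1}|\ge8m^2$, some $j_{s+1}\in I_s\setminus P_{s+1}$ is bad for at most half of the indices in $I_s\cap P_{s+1}$.
For each of the other indices $i\in I_s\cap P_{s+1}$, discard from $\Omega(i)$ the ladders having $j_{s+1}$ in one of these witnesses.
Of the remaining ladders, keep those of the more frequent type for $(P_{s+1},j_{s+1})$.
Color $j_{s+1}$ with a type kept for at least half of these indices $i$, and let $I_{s+1}$ consist of the indices for which it was kept.
The new witnesses avoid $j_1,\dots,j_{s+1}$, as these lie in $I\setminus P_{s+1}$. This completes the step.

Some $m$ of the indices $j_1,\dots,j_{2m}$ have the same color.
Keep them in their order, and take for each of them the set $\Omega(j_t)$ as it was when $j_t$ was chosen.
These sets are dense, since $4^{-2m}\ge1/n$.
Let $i\in I_{2m}$, so that $\ell_i\succeq\kappa_{P_s}\succeq q_i$ for all $s$.
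If the color is low, then $q_i$ satisfies condition (a) of Lemma~\ref{lm:seq}, since $\kappa_{P_s}$ is integer-valued.
If the color is high, then $\ell_i$ satisfies condition (b), since the witnesses avoid all earlier indices and $\kappa_{P_s}$ is submodular.
The lemma follows because $\ell_i\succeq F\succeq q_i$.
\end{proof}

\subsection{The matroid}

We now take many copies of $F$ and tie their corresponding blocks together.
Let $h\ge n^{21}$ be a multiple of $n^2$.
Let $\widehat V$ consist of $h/n^2$ copies $V^\gamma$ of $V$ and new elements $s_1,\dots,s_n$.
The $i$-th \emph{block} of $\widehat V$ is the union of the following \emph{cells}: $\{s_i\}$ and the copies $V_i^\gamma$ of $V_i$.
Define a polymatroid on $\widehat V$ by
\[\widehat F(W)=\sum_\gamma F(W\cap V^\gamma)+h\cdot(\text{the number of blocks meeting }W).\]
Let $B$ be its expansion in which every set $G_v$ has $\widehat F(\widehat V)+3h$ elements.
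We call the elements of $B$ \emph{points}, and we speak of blocks and cells of $B$ in the obvious sense.

The matroid $B$ has no loops and no coloops.
Its free coextension $B^+$ by an element $o$ is therefore connected, and $B^+/o=B$.
Let $M_1=B^+$.
For $j\ge2$, obtain $M_j$ from $B^+$ by taking, at each point $p$ of $B$,
the $2$-sum with a copy of $M_{j-1}$ whose basepoint is its element $o$.
Each $M_j$ is connected.

\begin{lemma}
\label{lm:bd}
The branch-depth of $M_j/o$ is at most $\max\{3j,12h\}$.
\end{lemma}

\begin{proof}
Decompose $B$ into blocks, each block into cells, and each cell into points.
By Lemma~\ref{lm:F}(a), $\lambda_B$ is at most $10h$ on unions of blocks and at most $11h$ on unions of cells of one block.
On subsets of one cell, it is at most the rank of the cell, which is at most $2h$.
Passing to $B^+$ increases these values by at most one.
They are unchanged by the $2$-sums when each point is replaced with the elements attached to it.
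Repeating the decomposition in every copy of $B$ gives the required tree of depth $3j$.
\end{proof}

\begin{lemma}
\label{lm:cost}
Every splitting system of $M_j/o$ has an element of cost at least $j(m-1)h/8$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $M=M_j/o$, let $E$ be its ground set, and let $\HH$ be the hierarchy of the system.
For a point $p$ of $B$, let $T_p\subseteq E$ be the set of elements attached at $p$; if $j=1$, let $T_p=\{p\}$.
For $j\ge2$, the minor $M/(E\setminus T_p)$ is a copy of $M_{j-1}/o$, since $p$ is not a coloop of $B$.
So, for every $j\ge1$, we can choose $e_p\in T_p$ whose cost on $M/(E\setminus T_p)$ is at least $(j-1)(m-1)h/8$.
It is enough to find $p$ such that the cost of $e_p$ on $M\setminus T_p$ is at least $(m-1)h/8$.

Deleting $T_p$ amounts to deleting $p$ from $B$.
As the attached matroid is connected, we can instead contract and delete the elements of $T_p\setminus\{e_p\}$ so that $e_p$ takes the place of $p$.
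We therefore identify $p$ with $e_p$.
In this way, every restriction of $B$ avoiding $p$ is a minor of $M\setminus T_p$.

Let $P_i$ be the smallest member of $\HH$ that misses at most $h$ points of the $i$-th block.
One child of $P_i$ contains more than $h$ points of this block and also misses more than $h$ of them.

\emph{Case 1: some point $p$ lies in $P_i$ for at least $m$ indices $i$.}
Let $B_i$ be obtained from $B\setminus p$ by contracting the blocks before the $i$-th and deleting those after it.
The cost of $p$ on $B\setminus p$ is the sum of its costs on the matroids $B_i$.
We claim that $\lambda_{B_i}(X)\ge h$ whenever both $X$ and $X'=E(B_i)\setminus X$ have at least $h$ points.
Lemma~\ref{lm:lambda} then shows that the cost of $p$ on $B\setminus p$ is at least $mh$.

By \eqref{eq:exp}, $B_i$ is an expansion of a polymatroid of the form $\varphi(W)=\varphi_0(W)+h\mathbf 1_{W\ne\emptyset}$
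on the $i$-th block of $\widehat V$, where $\varphi_0$ is a polymatroid. Thus, for some $W$ and $W'$,
\[\rank_{B_i}(X)+\rank_{B_i}(X')=\varphi(W)+\varphi(W')+|X\setminus G_W|+|X'\setminus G_{W'}|.\]
If $W\cup W'$ is not the whole block, the last two terms sum to at least $\rank(B_i)+h$.
Suppose that it is the whole block.
If $W$ and $W'$ are non-empty, then $\varphi(W)+\varphi(W')\ge\rank(B_i)+h$.
If, say, $W=\emptyset$, then the right side is at least $\rank(B_i)+|X|$. This proves the claim.

\emph{Case 2: there is no such point.}
Any two of the sets $P_i$ are nested or disjoint, and no $m$ of them form a chain.
So there is a set $I\subseteq[n]$ with $|I|\ge n/m$ such that the sets $P_i$, $i\in I$, are pairwise disjoint.
For each $i\in I$, choose a point $z_i\in P_i\cap G_{s_i}$, and delete from $B$ both $z_i$ and the points of the $i$-th block outside $P_i$.
The resulting matroid $B'$ is still an expansion of $\widehat F$, with sets $G'_v\subseteq G_v$.

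For a matroid $K$ on $E$, let $K'$ be its minor corresponding to $B'$.
For $X\subseteq V$ with copy $X^\gamma\subseteq V^\gamma$, put
\[K^\gamma(X)=\rank_{K'}\bigl(G'_{W_\gamma\cup X^\gamma}\bigr)-\rank_{K'}\bigl(G'_{W_\gamma}\bigr),
\quad\text{where } W_\gamma=\{s_1,\dots,s_n\}\cup\bigcup_{\gamma'<\gamma}V^{\gamma'}.\]
These functions are integer-valued and submodular, the operation preserves $\succeq$, and $M^\gamma=F$.
By telescoping, the cost of $z_i$ on $B'$ is at least $\sum_\gamma\|L_{z_i}^\gamma-Q_{z_i}^\gamma\|$.

Fix $\gamma$ and a set $I'\subseteq I$ with $|I'|\ge n/(2m)$.
The non-empty sets $\{i\in I':P_i\subseteq P'\}$, $P'\in\HH$, form a hierarchy on $I'$.
Each member other than $I'$ arises from a child $P'$ of some $P\in\HH$ that contains at least two of the sets $P_i$, $i\in I'$.
Then each $P_i$, $i\in I'$, is contained in $P'$ or disjoint from it, and $P'$ is a separator of $K_P$.
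We assign the function $K_P^\gamma$ to this member.
The assumptions of Lemma~\ref{lm:core} now hold with $\ell_i=L_{z_i}^\gamma$ and $q_i=Q_{z_i}^\gamma$.

Since $I'$ was arbitrary, $\|L_{z_i}^\gamma-Q_{z_i}^\gamma\|\ge(m-1)n^2/4$ for at least half of the indices $i\in I$.
We sum over the $h/n^2$ values of $\gamma$ and average over $I$.
This gives an index $i$ such that the cost of $z_i$ on $B'$ is at least $(m-1)h/8$, and we take $p=z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $m$ be the largest integer such that $n=2^{13m}$ satisfies $24n^{21}\le k$; then $m=\Theta(\log k)$.
Let $h$ be the largest multiple of $n^2$ not exceeding $k/12$, so that $h\ge k/24\ge n^{21}$, and let $j=\lfloor k/3\rfloor$.
By Lemma~\ref{lm:bd}, the matroid $M=M_j/o$ has branch-depth at most $k$.
By Lemmas~\ref{lm:system} and~\ref{lm:cost}, every matroid $N$ containing $M$ as a minor satisfies
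$\cdd(N)\ge j(m-1)h/8=\Omega(k^2\log k)$.
\end{proof}

\section{Conclusion}

The logarithm in Theorem~\ref{thm:main} is caused by non-representable matroids.
For a matroid represented over a field, the bound $2k^2+1$ holds by the following argument,
which is in the spirit of~\cite{BKP,BHJP} and for which we claim no novelty.

Suppose that $M$ arises from a represented matroid $M'$ by adding a row, and that $M'$ is a represented minor of $N'$.
Add the same row, padded with zeros, to $N'$, together with a unit column $z$ for this row.
The resulting matroid $N$ contains $M$ as a minor and $N/z=N'$, so $\cdd(N)\le\cdd(N')+1$.
By duality, the same conclusion holds when a row is removed.
Passing from $M$ to $M/X\oplus M/(E\setminus X)$, or to $(M\setminus X)\oplus(M|X)$, takes $\lambda_M(X)$ such steps.
By Lemma~\ref{lm:peel}, each of the $k$ levels of a decomposition therefore costs at most $2k$.

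We have not optimized the constants in Theorem~\ref{thm:main}, and we do not know the best multiplicative constant.

\end{document}
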